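\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theon}{Theorem}
\renewcommand{\thetheon}{\Alph{theon}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\LJ}{\mathrm{LJ}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rp}{\boldsymbol{r}}

\title{Wave-front sets and new vectors for $\GL_m(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

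\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field of
residue characteristic $p$, and $R$ an algebraically closed field of
characteristic other than $p$. We prove that the wave-front set of every
irreducible $R$-representation of $\GL_m(D)$ is a single nilpotent orbit. We
compute this orbit from the multisegment of the representation, and decide when
the corresponding Whittaker space is a line. The proof expresses the dimensions
of all degenerate Whittaker spaces as positive combinations of the residual
multiplicities of M\'inguez and S\'echerre. For complex representations, we then
extend the theory of new vectors to all inner forms of $\GL_n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $F$ be a non-Archimedean local field of residue characteristic $p$, let $D$ be
a central division $F$-algebra of reduced degree $d$, and put $G_m=\GL_m(D)$. A
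smooth irreducible representation $\pi$ of $G_m$ has a degenerate Whittaker space
$\Wh_\lambda(\pi)$ for each partition $\lambda$ of $m$, that is, for each
nilpotent orbit. The maximal $\lambda$ for which this space is nonzero form the
\emph{wave-front set} of $\pi$. They are also the leading orbits in the expansion
of $\pi$ near the identity. This is due to M\oe glin and Waldspurger \cite{MW}
for complex representations and $F$ of characteristic zero (see \cite{Va} for
$p=2$). Henniart and Vign\'eras \cite{HV} proved it for all $F$ and all
coefficient fields of characteristic other than $p$.

When $D=F$, the wave-front set is one partition, it can be read off the
multisegment of $\pi$, and its Whittaker space is a line. This was proved by
Zelevinsky \cite{Ze} over $\CC$ and by Vign\'eras \cite{Vi} in the modular case.
For a general reductive group, the wave-front set was long expected to lie in one
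geometric orbit, but Tsai \cite{Ts} showed that it need not.

In this article we determine the wave-front set for arbitrary $D$. The earlier
results that we know of concern complex representations in particular families.
Prasad and Raghuram \cite{PR}, Gan and Takeda \cite{GT} and Nadimpalli and Sheth
\cite{NS} studied $\GL_2(D)$, and Cai \cite{Cai} studied Speh representations.
An upper bound in terms of Langlands parameters is the subject of \cite{CK,HLLS}.

The methods of the split case meet three difficulties. Whittaker spaces are no
longer of dimension at most one. A reducible induced representation may have
several generic subquotients, so one cannot tell which subquotient carries a given
model. Finally, an irreducible representation is only an alternating sum of
standard ones, with coefficients that are unknown in the modular case.

M\'inguez and S\'echerre \cite{MS} met the first difficulty when they classified
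the irreducible $R$-representations of $G_m$, for $R$ algebraically closed of
characteristic other than $p$. They replaced Whittaker models by
\emph{residual} ones, taken on finite general linear groups after applying a
functor from type theory. These have multiplicity one, and single out a
subquotient $Z(\m)$ of each standard representation. We show that residual models
govern the true ones.

For a supercuspidal representation $\rho$ of $G_k$, let $s(\rho)$ be the divisor
of $d$ attached to it in \cite{MS}. Over $\CC$, it is the positive number $s$ for
which $\rho\times\rho|\Nrd|^{s}$ is reducible. Put
\[
\beta(\rho)=d/s(\rho).
\]
Let $\m=\Delta_1+\dots+\Delta_r$ be a supercuspidal multisegment of degree $m$.
Suppose that $\Delta_i$ has length $n_i$ and is built on $\rho_i$, of degree
$k_i$, and put $\beta_i=\beta(\rho_i)$. Define a partition
$\lambda(\m)=(\lambda_1\geq\lambda_2\geq\cdots)$ of $m$ by
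\begin{equation}\tag{$*$}\label{lambda}
\lambda_1+\dots+\lambda_t=\sum_{i=1}^r k_i\min(n_i,t\beta_i),\qquad t\geq1 .
\end{equation}

\begin{theon}\label{A}
Let $\pi=Z(\m)$ be an irreducible $R$-representation of $G_m$.
\begin{enumerate}
\item The wave-front set of $\pi$ consists of the single partition $\lambda(\m)$.
In particular, $\pi$ is generic if and only if $n_i\leq\beta_i$ for all $i$.
\item The space $\Wh_{\lambda(\m)}(\pi)$ is a line if and only if $\beta_i$
divides $n_i$ for all $i$.
\end{enumerate}
\end{theon}

There is no restriction on $p$, on the characteristic of $F$, or on the depth of
$\pi$, and no banality condition. Over $\CC$, the orbit $\lambda(\m)$ is the
largest rational orbit allowed by the bound of \cite{CK,HLLS}
(Corollary~\ref{param}). A formula of the same shape was obtained by Gao, Wang and
Zou \cite{GWZ} for complex representations of tame covers of $\GL_n(F)$.

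Theorem~\ref{A} comes from a formula for all Whittaker spaces. We collect their
dimensions in a series $W(\pi)$ in variables $z_1,z_2,\dots$. We collect the
residual multiplicities of $\pi$ in a series $S(\pi)$, which is symmetric in one
family of variables $y_\cc$ for each inertial class $\cc$ of supercuspidal
representations (\S\ref{series}).

\begin{theon}\label{B}
For each class $\cc$, containing a representation $\rho$ of degree $k$, there are
positive real numbers $x_{\cc,1},\dots,x_{\cc,\beta(\rho)}$ with product $1$ and
with the following property. For every $\pi$ of finite length, $W(\pi)$ is
obtained from $S(\pi)$ by substituting, for each $y_\cc$, the family
$(x_{\cc,j}z_i^{k})_{i,j}$.
\end{theon}

Since $S(\pi)$ has nonnegative coefficients, nothing cancels in this substitution.
The leading residual model of $Z(\m)$ therefore produces its leading Whittaker
model. We get the positivity of the $x_{\cc,j}$ from a determinantal formula and a
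classical theorem on totally positive sequences. Hai \cite{Hai} and Davydov
\cite{Da} used the same device for Poincar\'e series of Hecke symmetries.

Our last result identifies the dimension of the Whittaker space with a number of
fixed vectors. Let $K_m(c)$ be the group of matrices in $\GL_m(\Oo_D)$ whose last
row is congruent to $(0,\dots,0,1)$ modulo $\p_D^{\,c}$. For a complex irreducible
$\pi$, let $a(\pi)$ be the exponent of its Godement--Jacquet $\varepsilon$-factor,
and put $c(\pi)=a(\pi)-m(d-1)$.

\begin{theon}\label{C}
Let $\pi$ be a generic irreducible complex representation of $G_m$. Then
\[
\sum_{c\geq0}\dim\pi^{K_m(c)}\,X^c=\dim\Wh_{(m)}(\pi)\cdot\frac{X^{c(\pi)}}{(1-X)^m}.
\]
\end{theon}

Thus fixed vectors first appear at level $c(\pi)$. By Theorem~\ref{A}, they form a
line at that level if and only if $n_i=\beta_i$ for all $i$. For $D=F$,
Theorem~\ref{C} is due to Casselman \cite{Cas}, Jacquet, Piatetski-Shapiro and
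Shalika \cite{JPSS} and Reeder \cite{Re}. Prasad and Raghuram \cite{PR} began the
non-split theory, for the principal series and certain cuspidal representations of
$\GL_2(D)$. Our proof uses the Godement--Jacquet functional equation, with test
functions of the kind used by Kondo and Yasuda \cite{KY} when $D=F$.

Two questions are not treated here. We do not give the numbers $x_{\cc,j}$ in
closed form in general (see Remark~\ref{examples}), and we do not study new vectors
for modular or non-generic representations.

Section~\ref{S1} contains no new result. In Section~\ref{S2} we construct the
numbers $x_{\cc,j}$. Theorem~\ref{B} is proved in Section~\ref{S3},
Theorem~\ref{A} in Section~\ref{S4}, and Theorem~\ref{C} in Section~\ref{S5}.

\section*{Notation and conventions}

\noindent\textbf{1.} We write $q$ for the residue cardinality of $F$. We write
$\Oo$ for the ring of integers of $D$ and $\p=\varpi\Oo$ for its maximal ideal. For
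$g\in G_m$, the valuation of $\Nrd(g)$ is $v(g)$. The group $G_0$ is trivial.

\medskip\noindent\textbf{2.} Representations are smooth, over an algebraically
closed field $R$ of characteristic other than $p$. A representation of $G_m$ has
\emph{degree} $m$. The sum $\Gg$ of the Grothendieck groups of finite length
representations of the $G_m$ is a commutative ring under normalized parabolic
induction $\times$ \cite[Proposition 2.6]{MS}.

\medskip\noindent\textbf{3.} A \emph{composition} of $m$ is a sequence
$\alpha=(\alpha_1,\alpha_2,\dots)$ of integers $\geq0$ with sum $m$. It defines a
standard parabolic subgroup $P_\alpha$, with Levi factor $M_\alpha=\prod
G_{\alpha_i}$ and normalized Jacquet functor $\rp_\alpha$. Partitions are ordered by
dominance. The conjugate of $\lambda$ is $\lambda'$, and $\lambda^{[d]}$ is obtained
from $\lambda$ by repeating each part $d$ times. The $n$-th elementary symmetric
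function is $e_n$.

\section{Preliminaries}\label{S1}

\subsection{Segments and residual models}

We recall what we need from \cite{MS}. Every irreducible representation has a
unique supercuspidal support \cite[Th\'eor\`eme 8.16]{MS}. For an irreducible
$\tau$ and an inertial class $\cc$ of supercuspidal representations, let
$n_\cc(\tau)$ be the number of terms of this support that lie in $\cc$.

All segments and multisegments below are supercuspidal. A segment
$\Delta=[a,b]_\rho$ has length $b-a+1$, and its class is the inertial class of
$\rho$. It gives two irreducible representations $Z(\Delta)$ and $L(\Delta)$. For
$\m=\Delta_1+\dots+\Delta_r$, put $I(\m)=Z(\Delta_1)\times\dots\times Z(\Delta_r)$.

Let $\rho$ contain the maximal simple type $\kappa\otimes\sigma$. An irreducible
$\tau$ whose support consists of $n$ unramified twists of $\rho$ is sent, by a
functor $\mathbf K$ built from $\kappa$, to a representation of a finite general
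linear group. It is \emph{residually non-degenerate} if $\mathbf K(\tau)$ contains
the non-degenerate subquotient of $\sigma\times\dots\times\sigma$ ($n$ factors).
A general irreducible representation is a product of such $\tau$ for distinct
classes, and the definition is applied to each factor \cite[\S8.1]{MS}.

\begin{theo}[M\'inguez--S\'echerre]\label{MS}
\ \begin{enumerate}
\item Let $\rho$ have degree $k$. The Jacquet module $\rp_\alpha Z([a,b]_\rho)$ is
zero unless $k$ divides every $\alpha_i$. In that case it is the tensor product of
the $Z(\Delta_i)$, where $[a,b]_\rho$ is cut into consecutive segments $\Delta_i$ of
lengths $\alpha_i/k$.
\item A product of irreducible representations has exactly one residually
non-degenerate subquotient, counted with multiplicity, if all the factors are
residually non-degenerate. Otherwise it has none. The representation $Z(\Delta)$ is
residually non-degenerate if and only if $\Delta$ has length $1$.
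\item There is a bijection $\m\mapsto Z(\m)$ from multisegments to irreducible
representations, and $Z(\m)$ is a subquotient of $I(\m)$. Let $t$ be the greatest
length of a segment of $\m$. Some Jacquet module of $Z(\m)$ has a subquotient
$\tau_t\otimes\dots\otimes\tau_1$, where $\tau_i$ is residually non-degenerate and
its support consists of the $i$-th terms, counted from the end, of the segments of
$\m$ of length $\geq i$.
\item The $I(\m)$ form a basis of $\Gg$.
\item A supercuspidal $\overline{\mathbb F}_\ell$-representation $\rho$ is the
reduction of an integral cuspidal $\overline{\mathbb Q}_\ell$-representation
$\tilde\rho$, and $Z([a,b]_\rho)$ is the reduction of $Z([a,b]_{\tilde\rho})$.
\end{enumerate}
\end{theo}

The references in \cite{MS} are as follows: Proposition 7.16 for (1); Proposition
8.4 and Corollaire 8.5 for (2); D\'efinition 9.24 and Th\'eor\`eme 9.36 for (3);
Th\'eor\`emes 6.11 and 9.39 for (5). Assertion (4) is Lemme 9.41. It is stated there
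over $\overline{\mathbb F}_\ell$, but its proof uses only the bijection in (3) and
Proposition 9.19, which hold over any $R$.

\subsection{Whittaker spaces and germs}

Fix a character $\chi:D\to R^\times$ that is trivial on $\Oo$ but not on $\p^{-1}$.
Let $U$ be the upper unitriangular subgroup of $G_m$. For a composition $\alpha$ of
$m$, put $\theta_\alpha(u)=\chi(\sum u_{i,i+1})$, summing over those $i$ that are
not partial sums of $\alpha$. Let $\Wh_\alpha(\pi)$ be the space of
$(U,\theta_\alpha)$-coinvariants of $\pi$, and $w_\alpha(\pi)$ its dimension. This
functor is exact, and $w_\alpha$ is unchanged by twisting $\pi$ by a character or by
changing $\chi$.

We write $w=w_{(m)}$, and call $\pi$ \emph{generic} if $w(\pi)\neq0$. Taking
coinvariants in two stages gives
\begin{equation}\label{stages}
w_\alpha(\pi)=\sum_{\tau}\,[\rp_\alpha\pi:\tau]\ \prod_i w(\tau_i),
\end{equation}
where $\tau=\tau_1\otimes\tau_2\otimes\cdots$ runs over the irreducible
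representations of $M_\alpha$.

\begin{theo}[Henniart--Vign\'eras \cite{HV}]\label{HV}
Let $\pi$ be a representation of $G_m$ of finite length.
\begin{enumerate}
\item There are unique integers $\gamma_\pi(\lambda)$ such that $\pi$ and
$\sum_\lambda\gamma_\pi(\lambda)\Ind_{P_{\lambda'}}^{G_m}1$ agree on some open
pro-$p$ subgroup. This expansion is compatible with parabolic induction and with
reduction modulo $\ell$.
\item If $\pi$ is irreducible, the sets $\{\lambda:\gamma_\pi(\lambda)\neq0\}$ and
$\{\lambda:w_\lambda(\pi)\neq0\}$ have the same maximal elements, and
$\gamma_\pi(\lambda)=w_\lambda(\pi)$ for these elements.
\item Let $R=\CC$, and let $\LJ$ be the transfer of virtual representations from
$\GL_{md}(F)$ to $G_m$, defined by the identity of characters, up to sign, at
matching regular elements. Then
$\gamma_{\LJ(\pi^*)}(\lambda)=\pm\gamma_{\pi^*}(\lambda^{[d]})$.
\end{enumerate}
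\end{theo}

In characteristic zero, (3) is due to Prasad \cite{Pr}. By (2) we have
$w(\pi)=\gamma_\pi((m))$. Hence $w$ is finite, is preserved by reduction modulo
$\ell$, and is a ring homomorphism $\Gg\to\ZZ$. (The last property is Rodier's
heredity theorem.)

\section{The polynomial attached to a supercuspidal representation}\label{S2}

Let $\rho$ be supercuspidal of degree $k$, and put $s=s(\rho)$ and
$\beta=\beta(\rho)$. Set $w_0(\rho)=1$ and
\[
w_n(\rho)=w\big(Z([0,n-1]_\rho)\big),\qquad
P_\rho(t)=\sum_{n\geq0}w_n(\rho)\,t^n .
\]
This series depends only on the inertial class $\cc$ of $\rho$. The purpose of this
section is to prove the following result.

\begin{prop}\label{poly}
There are positive real numbers $x_{\cc,1},\dots,x_{\cc,\beta}$, with product $1$,
such that $P_\rho(t)=\prod_{j}(1+x_{\cc,j}t)$.
\end{prop}

\subsection{The degree}

For $F$ of characteristic zero, compare the next lemma with \cite{Cai}.

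\begin{lemm}\label{degree}
If $R=\CC$, then $w_\beta(\rho)=1$, and $w_n(\rho)=0$ for $n>\beta$.
\end{lemm}

\begin{proof}
The Jacquet--Langlands transfer of $\rho$ is $L([0,s-1]_{\rho^*})$ for a cuspidal
representation $\rho^*$ of $\GL_\delta(F)$, where $\delta=kd/s=k\beta$. Put
$\pi^*=Z([0,sn-1]_{\rho^*})$. Since $\LJ$ commutes with the Zelevinsky involution
up to sign, $\LJ(\pi^*)$ is, up to sign, an unramified twist of $Z([0,n-1]_\rho)$.
See \cite{DKV,Ba} for these facts, and \cite{BHLS} when $F$ has characteristic $p$.
Theorem~\ref{HV}(3) gives
\[
w_n(\rho)=\pm\gamma_{\pi^*}\big((kn)^{[d]}\big).
\]

On the split groups, $w(Z(\Delta))$ is $1$ if $\Delta$ has length $1$, and $0$
otherwise \cite{Ze}. By \eqref{stages} and Theorem~\ref{MS}(1), the only partition
$\lambda$ with $w_\lambda(\pi^*)\neq0$ is therefore $(\delta,\dots,\delta)$, and it
has $w_\lambda(\pi^*)=1$. By Theorem~\ref{HV}(2), the function $\gamma_{\pi^*}$
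takes the value $1$ at $(\delta,\dots,\delta)$ and is supported on the partitions
dominated by it.

If $n>\beta$, then $kn>\delta$, so $w_n(\rho)=0$. If $n=\beta$, then
$(kn)^{[d]}=(\delta,\dots,\delta)$. Since $w_\beta(\rho)\geq0$, it equals $1$.
\end{proof}

\subsection{The roots}

\begin{lemm}\label{roots}
If $R=\CC$, all roots of $P_\rho$ are real and negative.
\end{lemm}

\begin{proof}
Put $Z([a,a-1]_\rho)=1$, and $Z([a,b]_\rho)=0$ if $b<a-1$. Let $a_1>\dots>a_r$ and
$b_1>\dots>b_r$ be integers with $a_i\leq b_i$. The determinantal formula of Lapid
and M\'inguez \cite{LM}, after applying the Zelevinsky involution, says that
\[
\det\big(Z([a_j,b_i]_\rho)\big)_{1\leq i,j\leq r}\in\Gg
\]
is the class of an irreducible representation. It passes from the split groups to
$G_m$ through the Hecke algebra equivalences of type theory, which commute with
parabolic induction and match segments \cite{Se}.

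Let $\mu$ be a partition with $r$ parts. Take $a_j=1-j$ and $b_i=\mu_i-i$, and apply
the ring homomorphism $w$. With $w_n(\rho)=0$ for $n<0$, we obtain
\[
\det\big(w_{\mu_i-i+j}(\rho)\big)_{i,j}\geq0 .
\]
Consider the homomorphism from the ring of symmetric functions to $\ZZ$ that sends
the complete symmetric function $h_n$ to $w_n(\rho)$. By the Jacobi--Trudi identity
it is nonnegative on Schur functions, hence on skew Schur functions. So every minor
of the Toeplitz matrix $(w_{j-i}(\rho))_{i,j\geq0}$ is nonnegative.

By the theorem of Aissen, Schoenberg and Whitney \cite{ASW}, a polynomial whose
coefficients have this property has only real roots $\leq0$. Finally, $P_\rho(0)=1$.
\end{proof}

\subsection{Change of coefficient field}

\begin{proof}[Proof of Proposition~\ref{poly}]
For $R=\CC$, combine Lemmas~\ref{degree} and~\ref{roots}.

In general, twist $\rho$ by an unramified character so that its central character
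has finite order. It is then defined over the algebraic closure of the prime field
of $R$. The representations $Z(\Delta)$ and the numbers $w$ and $s(\rho)$ are
compatible with extension of scalars. This settles characteristic zero, and reduces
characteristic $\ell$ to the case $R=\overline{\mathbb F}_\ell$.

In that case, take $\tilde\rho$ as in Theorem~\ref{MS}(5). Since $w$ is preserved by
reduction, $P_\rho=P_{\tilde\rho}$. It remains to check that
$s(\rho)=s(\tilde\rho)$. By \cite[\S5.2 and Proposition 5.11]{MS}, the representation
$\mathbf K(\rho)$ is a sum of $b(\rho)$ cuspidal representations, and
$b(\rho)s(\rho)$ is the order of a Galois group which is the same for $\rho$ and
$\tilde\rho$. The representation $\mathbf K(\tilde\rho)$ reduces to
$\mathbf K(\rho)$, and cuspidal representations of a finite general linear group
have irreducible reduction. Hence $b(\rho)=b(\tilde\rho)$, and
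$s(\rho)=s(\tilde\rho)$.
\end{proof}

\begin{rema}\label{examples}
If $D$ is a quaternion algebra, then $P_\rho$ is $1+t$ or $1+w(\rho)t+t^2$. For any
$D$, let $\rho$ be an irreducible representation of $D^\times$ trivial on $1+\p$.
Then $w_1(\rho)=\dim\rho=\beta$. The $x_{\cc,j}$ thus have arithmetic and geometric
mean $1$, so $P_\rho=(1+t)^\beta$.
\end{rema}

\section{Residual multiplicities and Whittaker multiplicities}\label{S3}

In this section we prove Theorem~\ref{B}.

\subsection{Two generating series}\label{series}

Take variables $z_i$ and $y_{\cc,i}$, where $i\geq1$ and $\cc$ is an inertial class
of supercuspidal representations. For $\pi$ of finite length and degree $m$, put
\begin{align*}
W(\pi)&=\sum_\alpha w_\alpha(\pi)\,z_1^{\alpha_1}z_2^{\alpha_2}\cdots,\\
S(\pi)&=\sum_\alpha\sum_\tau\,[\rp_\alpha\pi:\tau]\ \prod_{\cc,i}y_{\cc,i}^{\,n_\cc(\tau_i)} .
\end{align*}
Here $\alpha$ runs over the compositions of $m$. The representation
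$\tau=\tau_1\otimes\tau_2\otimes\cdots$ runs over the irreducible representations of
$M_\alpha$ whose factors of positive degree are all residually non-degenerate. The
coefficients of both series are integers $\geq0$.

\begin{lemm}\label{hom}
The maps $W$ and $S$ are ring homomorphisms on $\Gg$. If $\Delta$ has length $n$,
class $\cc$ and is built on a representation of degree $k$, then
\[
S(Z(\Delta))=e_n(y_{\cc,1},y_{\cc,2},\dots),\qquad
W(Z(\Delta))=e_n\big((x_{\cc,j}z_i^k)_{i,j}\big).
\]
\end{lemm}

\begin{proof}
By the geometric lemma \cite[\S2.4.3]{MS}, the class of
$\rp_\alpha(\pi_1\times\pi_2)$ is the sum, over all decompositions
$\alpha=\alpha^1+\alpha^2$, of the factor-by-factor products of
$\rp_{\alpha^1}\pi_1$ and $\rp_{\alpha^2}\pi_2$. So if $f_1,f_2,\dots$ are ring
homomorphisms on $\Gg$, then
\[
\pi\mapsto\sum_\alpha(f_1\otimes f_2\otimes\cdots)(\rp_\alpha\pi)
\]
is also a ring homomorphism. By \eqref{stages}, the series $W$ has this form with
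$f_i(\tau)=w(\tau)z_i^{\deg\tau}$. The series $S$ has this form with
$f_i(\tau)=\prod_\cc y_{\cc,i}^{n_\cc(\tau)}$ for $\tau$ residually non-degenerate,
and $f_i(\tau)=0$ for the other irreducible $\tau$. This $f_i$ is multiplicative by
Theorem~\ref{MS}(2) and the uniqueness of the supercuspidal support.

By Theorem~\ref{MS}(1) and (2), the terms of $S(Z(\Delta))$ correspond to the ways
of cutting $\Delta$ into pieces of length $0$ or $1$. This gives the first formula.
Likewise, $W(Z(\Delta))$ is the coefficient of $t^n$ in $\prod_iP_\rho(z_i^kt)$,
where $\rho\in\cc$. Proposition~\ref{poly} gives the second formula.
\end{proof}

\subsection{Comparison}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{MS}(4), the $Z(\Delta)$ generate the ring $\Gg$. By Lemma~\ref{hom},
every $S(\pi)$ is therefore symmetric in each family $y_\cc$ separately, and the
substitution makes sense. Both sides of the asserted identity are ring
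homomorphisms in $\pi$. They agree on the $Z(\Delta)$, hence everywhere.
\end{proof}

In particular $W(\pi)$ is symmetric, so $w_\alpha(\pi)$ does not depend on the order
of the parts of $\alpha$.

For a multisegment $\m$, let $\mu_{\cc,i}$ be the number of its segments of class
$\cc$ and length $\geq i$.

\begin{lemm}\label{marker}
The monomial $\prod_{\cc,i}y_{\cc,i}^{\,\mu_{\cc,i}}$ occurs in $S(Z(\m))$. So does
every monomial obtained from it by permuting the variables within each family.
\end{lemm}

\begin{proof}
In Theorem~\ref{MS}(3) we have $n_\cc(\tau_i)=\mu_{\cc,i}$. So the monomial
$\prod y_{\cc,t+1-i}^{\,\mu_{\cc,i}}$ occurs. Now use the symmetry of $S(Z(\m))$.
\end{proof}

\section{The wave-front set}\label{S4}

In this section $\pi=Z(\m)$, and $n_i,k_i,\beta_i$ and $\lambda=\lambda(\m)$ are as
in \eqref{lambda}. We write $k_\cc$ and $\beta_\cc$ for the degree and the number
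$\beta$ of the members of a class $\cc$.

\subsection{The upper bound}

Write $n_i=a_i\beta_i+r_i$ with $0\leq r_i<\beta_i$.

\begin{lemm}\label{upper}
If $\nu$ is a partition with $w_\nu(\pi)\neq0$, then $\nu\leq\lambda$. Moreover,
$w_\lambda(\pi)\leq\prod_iw_{r_i}(\rho_i)$.
\end{lemm}

\begin{proof}
By exactness, $W(\pi)$ is bounded, coefficient by coefficient, by
$W(I(\m))=\prod_iW(Z(\Delta_i))$. A monomial of $W(Z(\Delta_i))$ has total degree
$k_in_i$, and its exponents are at most $k_i\beta_i$. Its degree in $z_1,\dots,z_t$
is therefore at most $k_i\min(n_i,t\beta_i)$. Summing over $i$ gives the first
assertion.

To obtain $z^\lambda$, equality must hold for all $i$ and $t$. This forces the
monomial $(z_1\cdots z_{a_i})^{k_i\beta_i}z_{a_i+1}^{k_ir_i}$ in the $i$-th factor.
Its coefficient is $w_{\beta_i}(\rho_i)^{a_i}w_{r_i}(\rho_i)=w_{r_i}(\rho_i)$.
\end{proof}

\subsection{The lower bound}

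For each class $\cc$, cut the sequence $(\mu_{\cc,i})_{i\geq1}$ into consecutive
blocks of $\beta_\cc$ terms. Let $\Omega$ be the set of distinct families of
sequences obtained from $(\mu_{\cc,i})_{\cc,i}$ by permuting the terms inside each
block.

\begin{lemm}\label{lower}
We have $w_\lambda(\pi)\geq|\Omega|$.
\end{lemm}

\begin{proof}
Apply Theorem~\ref{B}, replacing $y_{\cc,(t-1)\beta_\cc+j}$ by
$x_{\cc,j}z_t^{k_\cc}$ for $1\leq j\leq\beta_\cc$. By Lemma~\ref{marker}, the monomial
$y^\omega$ occurs in $S(\pi)$ for each $\omega\in\Omega$. After substitution, its
degree in $z_1,\dots,z_t$ is
\[
\sum_\cc k_\cc\,(\mu_{\cc,1}+\dots+\mu_{\cc,t\beta_\cc})
=\sum_ik_i\min(n_i,t\beta_i).
\]
So it becomes $\xi_\omega z^\lambda$, where $\xi_\omega>0$ is a monomial in the
$x_{\cc,j}$. All other terms of $S(\pi)$ contribute nonnegatively to the coefficient
of $z^\lambda$. Hence $w_\lambda(\pi)\geq\sum_\omega\xi_\omega$.

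By symmetry, the exponent of $x_{\cc,j}$ in $\prod_\omega\xi_\omega$ does not depend
on $j$. Since $\prod_jx_{\cc,j}=1$, we get $\prod_\omega\xi_\omega=1$. The inequality
of arithmetic and geometric means finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemmas~\ref{upper} and~\ref{lower}, $\lambda$ is the largest partition with
$w_\lambda(\pi)\neq0$. By \eqref{lambda}, it equals $(m)$ exactly when
$n_i\leq\beta_i$ for all $i$. This proves (1).

If every $r_i$ is zero, Lemma~\ref{upper} gives $w_\lambda(\pi)=1$. Suppose that
some $r_i$ is nonzero, and let $\cc$ be the class of $\Delta_i$. Then
$\mu_{\cc,n_i}>\mu_{\cc,n_i+1}$, and these two terms lie in the same block. So
$|\Omega|\geq2$, and Lemma~\ref{lower} gives $w_\lambda(\pi)\geq2$.
\end{proof}

\subsection{Two consequences}

\begin{coro}
For $j$ large, the dimension of the space of vectors of $\pi$ fixed by
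$1+M_m(\p^j)$ is a polynomial in $q^{dj}$ of degree
$\sum_{a<b}\lambda'_a\lambda'_b$.
\end{coro}

\begin{proof}
For $\Ind_{P_{\nu'}}^{G_m}1$ and $j\geq1$, this dimension is a positive constant
times $q^{dj\sum_{a<b}\nu'_a\nu'_b}$. The sum in the exponent increases strictly
with $\nu$. Now apply Theorem~\ref{HV}(1) and (2) and Theorem~\ref{A}.
\end{proof}

Over an algebraic closure of $F$, the nilpotent orbit of $G_m$ indexed by $\nu$ has
Jordan type $\nu^{[d]}$.

\begin{coro}\label{param}
Let $R=\CC$. Let $\eta$ be the Jordan type of the monodromy operator in the
Langlands parameter of the Zelevinsky dual of $\pi$. Then $\lambda$ is the largest
partition $\nu$ of $m$ such that $\nu^{[d]}\leq\eta'$.
\end{coro}

\begin{proof}
Put $s_i=d/\beta_i$. The dual of $\pi$ is the Langlands quotient attached to the
$L(\Delta_i)$, and $L(\Delta_i)$ contributes $k_i\beta_i$ Jordan blocks of size
$s_in_i$. Thus
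\[
\eta'_1+\dots+\eta'_{td}=\sum_ik_i\beta_i\min(s_in_i,td)=d(\lambda_1+\dots+\lambda_t).
\]
So $\nu^{[d]}\leq\eta'$ implies $\nu\leq\lambda$. The partial sums of
$\lambda^{[d]}$ and $\eta'$ agree at the multiples of $d$. Between two such
multiples, the former are linear and the latter are concave. Hence
$\lambda^{[d]}\leq\eta'$.
\end{proof}

\section{New vectors}\label{S5}

In this section $R=\CC$, and we prove Theorem~\ref{C}. For $\pi$ of finite length
and degree $m\geq1$, put
\[
N_\pi(X)=\sum_{c\geq0}\dim\pi^{K_m(c)}X^c .
\]
We write $\epsilon=(0,\dots,0,1)$ for the last row of an identity matrix.

\subsection{Parabolic induction}

The following computation is classical when $D=F$.

\begin{lemm}\label{mult}
We have $N_{\pi_1\times\pi_2}=N_{\pi_1}N_{\pi_2}$.
\end{lemm}

\begin{proof}
Let $\pi_i$ have degree $m_i$, and put $m=m_1+m_2$. The space
$\GL_m(\Oo)/K_m(c)$ is the set of primitive rows $(x_1,x_2)$ modulo $\p^c$. An
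element of $P_{(m_1,m_2)}\cap\GL_m(\Oo)$, with diagonal blocks $g_1,g_2$ and upper
block $b$, sends this row to $(x_1g_1,\,x_1b+x_2g_2)$.

The orbits are represented by the rows $(\varpi^j\epsilon,\epsilon)$, for
$0\leq j\leq c$. The stabilizer of this row has image
$K_{m_1}(c-j)\times K_{m_2}(j)$ in the Levi factor. The Iwasawa decomposition and
Mackey's formula give the result.
\end{proof}

\subsection{Vectors fixed by the mirabolic subgroup}

Until the end of \S\ref{level}, the representation $\pi$ is irreducible of degree
$m$, and \emph{its cuspidal support contains no unramified character of
$D^\times$}.

Let $P\subseteq G_m$ be the group of matrices with last row $\epsilon$. Put
$P^0=P\cap\GL_m(\Oo)$ and $P^+=P\cap M_m(\Oo)$. The space $\pi^{P^0}$ is the
increasing union of the spaces $V_c=\pi^{K_m(c)}$, and $V_0=0$ by our assumption.
For $f\in\pi^{P^0}$, define the formal series
\[
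\Uu f=\sum_{g\in P^+/P^0}X^{v(g)}\,\pi(g)f .
\]
Its constant term is $f$.

\begin{lemm}\label{kirillov}
The series $\Uu f$ is a polynomial. For $j\geq0$, the vectors $f$ with
$\deg\Uu f\leq j$ form a space of dimension $w(\pi)\binom{j+m-1}{m-1}$.
\end{lemm}

\begin{proof}
We use the Bernstein--Zelevinsky filtration of $\pi|_P$ \cite[\S5]{BZ}. Its
construction applies over $D$, since it rests on the fact that $G_i$ has two orbits
on the characters of $D^i$. Its smallest term is the compactly induced
representation
\[
\mathrm{ind}_U^P\big(\Wh_{(m)}(\pi)\otimes\theta_{(m)}\big).
\]
The other graded pieces are compactly induced from the groups $G_iU$, for
$1\leq i<m$. The inducing representation is, up to an unramified twist, a quotient
of $\rp_{(i,m-i)}\pi$ as a representation of $G_i$.

By the Iwasawa decomposition, such a piece has no $P^0$-fixed vector unless this
quotient has a $\GL_i(\Oo)$-fixed vector. Our assumption on $\pi$ excludes this. So
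$\pi^{P^0}$ lies in the smallest term.

For $\nu\in\ZZ^m$ with $\nu_m=0$, let $\varpi^\nu$ be the diagonal matrix with
entries $\varpi^{\nu_i}$. A vector $f\in\pi^{P^0}$ is determined by its values
$f(\varpi^\nu)\in\Wh_{(m)}(\pi)$. These vanish unless
$\nu_1\geq\dots\geq\nu_m=0$, and otherwise form an arbitrary finitely supported
family.

The cosets in $P^+/P^0$ are represented by the upper triangular matrices $g$ with
diagonal $\varpi^a$, where $a_i\geq0$ and $a_m=0$, and whose other entries in row $i$
run over $\Oo/\p^{a_i}$. With $\nu=\mu+a$, we have
\[
f(\varpi^\mu g)=\chi\Big(\sum_i\varpi^{\mu_i}g_{i,i+1}\varpi^{-\nu_{i+1}}\Big)f(\varpi^\nu).
\]
Sum over the entries of $g$. For $\mu_1\geq\dots\geq\mu_m=0$ this gives
\[
(\Uu f)(\varpi^\mu)=\sum_\nu C_{\nu\mu}\,X^{|\nu|-|\mu|}f(\varpi^\nu),
\qquad C_{\nu\mu}>0,
\]
where $\nu$ runs over the sequences with $\nu_i\geq\mu_i\geq\nu_{i+1}$ for all $i<m$.

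In this sum $|\nu|-|\mu|\leq\nu_1$, with equality exactly when $\mu_i=\nu_{i+1}$ for
all $i<m$. Let $j$ be the greatest value of $\nu_1$ on the support of $f$, attained
at $\nu$. Then $\deg\Uu f\leq j$. At $\mu=(\nu_2,\dots,\nu_m,0)$, the coefficient of
$X^j$ is $C_{\nu\mu}f(\varpi^\nu)\neq0$. Hence $\deg\Uu f=j$. Finally, there are
$\binom{j+m-1}{m-1}$ sequences with $j\geq\nu_1\geq\dots\geq\nu_m=0$.
\end{proof}

\subsection{The level of a vector}\label{level}

Let $\psi$ be a character of $F$ whose conductor is the ring of integers of $F$. The
dual of $\Oo$ for $\psi\circ\Trd$ is $\p^{1-d}$. For a Schwartz function $\Phi$ on
$M_m(D)$, with Fourier transform $\widehat\Phi$, and for $f\in\pi$, put
\begin{align*}
\zeta(\Phi,f)&=\int_{G_m}\Phi(g)\,X^{v(g)}\,\pi(g)f\,dg,\\
\zeta^\vee(\Phi,f)&=\int_{G_m}\widehat\Phi(g)\,(q^{md}X)^{-v(g)}\,\pi(g)^{-1}f\,dg .
\end{align*}
Our assumption implies that the $L$-factors of $\pi$ and of its contragredient are
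trivial. By Godement and Jacquet \cite[\S\S3--5]{GJ}, both integrals are therefore
Laurent polynomials in $X$, and
\begin{equation}\label{FE}
\zeta^\vee(\Phi,f)=\varepsilon_0\,X^{a(\pi)}\,\zeta(\Phi,f)
\end{equation}
for a constant $\varepsilon_0\neq0$. (Here $X$ stands for $q^{-s-(md-1)/2}$.)

Let $E_c$ be the projection onto $V_c$ given by averaging over $K_m(c)$.

\begin{lemm}\label{deg}
Let $c\geq1$, and let $f\in V_c$ be nonzero with $E_{c-1}f=0$. Then
$\deg\Uu f=c-c(\pi)$.
\end{lemm}

\begin{proof}
For $i\geq0$, let $\Phi_i$ be $q^{dmi}$ times the characteristic function of the set
of matrices in $M_m(\Oo)$ whose last row is congruent to $\epsilon$ modulo $\p^i$.
This function is invariant under $K_m(i)$ on the right, so $\zeta(\Phi_{c-1},f)=0$.
The support of $\Phi_c$ meets $G_m$ in the disjoint union of the cosets $gK_m(c)$,
for $g\in P^+/P^0$. Hence, for some $C>0$,
\begin{equation}\label{left}
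\zeta(\Phi_c-\Phi_{c-1},f)=C\,\Uu f .
\end{equation}

Up to a positive constant independent of $i$, the function $\widehat\Phi_i(g)$ is
$\psi(\Trd\,g_{mm})$ times the characteristic function of the following set: the
first $m-1$ columns have entries in $\p^{1-d}$, and the last has entries in
$\p^{1-d-i}$. So on $G_m$ the function $\widehat\Phi_c-\widehat\Phi_{c-1}$ is a
positive multiple of $\psi(\Trd\,g_{mm})$ on a set $Y$, and vanishes elsewhere. Here
$Y$ consists of the $g\in G_m$ whose first $m-1$ columns have entries in $\p^{1-d}$
and whose last column has valuation exactly $1-d-c$.

Let $Y^0$ be the subset of $Y$ where $v$ takes its least value, $-c-m(d-1)$. Put
\[
H^+=\left\{\begin{pmatrix}a&0\\b&1\end{pmatrix}\ :\
a\in G_{m-1}\cap M_{m-1}(\Oo),\ b\in(\p^c)^{m-1}\right\},
\]
and let $H^0\subseteq H^+$ be the group defined by $a\in\GL_{m-1}(\Oo)$.

Let $g\in Y$ have last column $u$. The vector $u\varpi^c$ is primitive in the lattice
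$(\p^{1-d})^m$. Complete it to a basis $(u_1,\dots,u_{m-1},u\varpi^c)$ of this
lattice, and let $g_0\in Y^0$ have columns $u_1,\dots,u_{m-1},u$. Then $g=g_0h$ with
$h\in H^+$. The elements of $Y^0$ with last column $u$ form the coset $g_0H^0$.
It follows that
\[
Y=\coprod_{h\in H^0\backslash H^+}Y^0h .
\]
Right multiplication by $h$ does not change the last column. Therefore, for some
$C'>0$,
\begin{equation}\label{right}
\zeta^\vee(\Phi_c-\Phi_{c-1},f)=C'X^{c+m(d-1)}
\sum_{h\in H^0\backslash H^+}(q^{md}X)^{-v(h)}\,\pi(h)^{-1}f',
\end{equation}
where $f'=\int_{Y^0}\psi(\Trd\,g_{mm})\,\pi(g)^{-1}f\,dg$.

Since $\Uu f\neq0$, the identities \eqref{FE}, \eqref{left} and \eqref{right} show
that $f'\neq0$. The sum in \eqref{right} is $f'$ plus terms of negative degree. So
\eqref{right} has degree $c+m(d-1)$. By \eqref{FE} and \eqref{left}, this degree
equals $a(\pi)+\deg\Uu f$.
\end{proof}

\begin{prop}\label{ramified}
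Under the assumption on $\pi$ made above, we have
$N_\pi(X)=w(\pi)X^{c(\pi)}(1-X)^{-m}$.
\end{prop}

\begin{proof}
Since $V_0=0$, the space $\pi^{P^0}$ is the direct sum of the spaces
$V_c\cap\ker E_{c-1}$, for $c\geq1$. By Lemma~\ref{deg}, $V_c$ is therefore the space
of all $f\in\pi^{P^0}$ with $\deg\Uu f\leq c-c(\pi)$. This space is zero if
$c<c(\pi)$. Otherwise its dimension is given by Lemma~\ref{kirillov}.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{C}]
By \cite[Th\'eor\`eme 5.8]{MS}, we can write $\pi=\pi_1\times\pi_2$ with $\pi_1$ and
$\pi_2$ irreducible, where the cuspidal support of $\pi_1$ consists of unramified
characters of $D^\times$ and that of $\pi_2$ contains none. (One factor may be
absent.) Both factors are generic.

A character of $D^\times$ has $\beta=1$. By Theorem~\ref{A}, all segments of $\pi_1$
therefore have length $1$. So $\pi_1$ is residually non-degenerate, and by
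\cite[Th\'eor\`eme 9.10]{MS} it is a product of representations $L(\Delta)$. Each of
them is an unramified twist of the Steinberg representation $\mathrm{St}_n$ of some
$G_n$.

The functions $N$ and $w$ are multiplicative. The exponent $a$ is additive on
irreducible products \cite[\S3]{GJ}, and so is $c$. By Proposition~\ref{ramified},
it remains to treat $\mathrm{St}_n$.

We have $w(\mathrm{St}_n)=1$ by Theorem~\ref{A}(2). The Jacquet--Langlands transfer
of $\mathrm{St}_n$ is the Steinberg representation of $\GL_{nd}(F)$, so
$a(\mathrm{St}_n)=nd-1$ and $c(\mathrm{St}_n)=n-1$. In $\Gg$, the class of
$\mathrm{St}_n$ is the alternating sum of the $\Ind_{P_\alpha}^{G_n}1$ over the
standard parabolic subgroups. An unramified character has $N=(1-X)^{-1}$. By
Lemma~\ref{mult},
\[
N_{\mathrm{St}_n}(X)=\sum_{r=1}^n(-1)^{n-r}\binom{n-1}{r-1}(1-X)^{-r}
=\frac{X^{n-1}}{(1-X)^n}.
\]
This completes the proof.
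\end{proof}

\end{document}
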